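\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\textbf{Critical periods near Pleshkan's isochrones:\\ an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The family $\mathscr C_3$ of centers with homogeneous cubic nonlinearities
contains, up to equivalence, four nonlinear isochrones. Grau and Villadelprat
showed that a perturbation of any of them inside $\mathscr C_3$ makes at most
two critical periods bifurcate from the period annulus, and that $0$, $1$ and
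$2$ all occur. We give a short proof of their theorem. In linearizing
coordinates the problem reduces to the average of one function over circles,
and the critical points of this average are counted with Rolle's theorem. No
commutators, higher order bifurcation functions, elliptic integrals or
Wronskians are needed.
\end{abstract}

\section{Introduction and statement of the result}

This note deals with the planar systems
\[
 \dot x=-y+P_3(x,y),\qquad \dot y=x+Q_3(x,y),
\]
with $P_3$ and $Q_3$ homogeneous of degree three. Those having a center at the
origin form a set $\mathscr C_3$, which we topologize by the coefficients. The
periodic orbits around a center fill a maximal punctured neighbourhood
$\mathcal P$, its \emph{period annulus}. Their period is an analytic function
of the orbit. The center is \emph{isochronous} when this function is constant;
otherwise its critical points are called \emph{critical periods}, and the
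corresponding orbits \emph{critical periodic orbits}.

By a theorem of Pleshkan \cite{Pleshkan}, linear changes of coordinates and
constant rescalings of time reduce the nonlinear isochrones in $\mathscr C_3$
to four systems. They belong to the reversible family
\begin{equation}\label{rev}
 \dot x=-y+Ax^2y+By^3,\qquad \dot y=x+Cx^3+Dxy^2,
\end{equation}
and their coefficients $(A,B,C,D)$ are
\begin{equation}\label{list}
\begin{array}{llll}
 (S_1^*)&(-3,1,1,-3),\qquad &(S_2^*)&(1,0,0,1),\\[3pt]
 (S_3^*)&(3,0,-2,9),&(\bar S_3^*)&(-3,0,2,-9).
\end{array}
\end{equation}
Our purpose is to reprove the main result of Grau and Villadelprat
\cite[Theorem~A]{GV}.

\begin{bigtheo}\label{A}
Let $X_0$ be one of the systems \eqref{list} and let $\mathcal P$ be the
period annulus of its center at the origin. No perturbation of $X_0$ inside
$\mathscr C_3$ makes more than two critical periods bifurcate from
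$\mathcal P$, and the numbers $0$, $1$ and $2$ are attained. More precisely:
\begin{enumerate}[$(a)$]
\item For each compact set $K\subset\mathcal P$ there is a neighbourhood of
$X_0$ in $\mathscr C_3$ in which every non-isochronous center has at most two
critical periodic orbits meeting $K$, counted with multiplicities.
\item For each $k=0,1,2$ there is a family $X_0+\eps Y$ in $\mathscr C_3$ for
which exactly $k$ critical periods bifurcate from $\mathcal P$.
\end{enumerate}
\end{bigtheo}

The upper bound is stated in \cite{GV} for analytic one-parameter families,
which $(a)$ includes (see Definition~\ref{defi}). That paper also has a partial
result on quadratic isochrones, which we do not discuss.

Let us recall the earlier work. Critical periods emerging from the center
itself were studied by Chicone and Jacobs \cite{CJ} for quadratic systems and
by Rousseau and Toni \cite{RT} in $\mathscr C_3$. Formulas for the first
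variation of the period of a perturbed isochrone appear in
\cite{CGS,FGG,GY}. Garijo and Villadelprat \cite{GaV} later treated linear
perturbations for systems with a first integral quadratic in $y$. The only
proof of the whole of Theorem~\ref{A} that we know is the one in \cite{GV}. It
first obtains the leading term of the period function, at any order in $\eps$,
from commutators and families of linearizations. It then handles three of the
isochrones with the Chebyshev criterion of Grau, Ma\~nosas and Villadelprat
\cite{GMV}. For $(S_1^*)$, the hardest case, it expresses the leading term by
complete elliptic integrals, factorizes their Wronskian and controls one factor
through a second order differential equation.

The present proof replaces each of these steps.
\begin{enumerate}[$(i)$]
\item A homothety removes the isochronous direction of perturbation. The first
variation and a standard compactness argument then suffice.
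\item For $(S_1^*)$ the first variation is read off from the binomial series.
Two differentiations turn it into a power series whose coefficients change sign
at most once.
\item One computation covers the other three isochrones. It leads to the same
integrals as in \cite{GV}, by the same kind of integration by parts, but their
zeros are counted by applying Rolle's theorem twice.
\end{enumerate}
The way Rolle's theorem is used in $(ii)$ and $(iii)$ is borrowed from
Laguerre's proof of Descartes' rule of signs, see \cite[Part Five]{PS}. The only
specialized result that we quote is Malkin's description of $\mathscr C_3$. As
in \cite{GV}, it serves only to reduce the problem to the family \eqref{rev}.

Section~\ref{s2} fixes the terminology and the unfoldings. Theorem~\ref{A} is
proved in Section~\ref{s3}.

\section{Definitions and notation}\label{s2}

Zeros are always counted with multiplicities. In particular, a function with
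at most $k$ zeros is not identically zero. We use Rolle's theorem in this form:
if $F'$ has at most $k$ zeros on an interval, then $F$ has at most $k+1$.

\begin{defi}\label{defi}
Let $\{X_\eps\}$ be an analytic family in $\mathscr C_3$ through $X_0$,
non-isochronous for small $\eps\ne0$. Parameterize the orbits in $\mathcal P$
by an analytic transversal section $\xi:\mathcal I\to\mathcal P$, with
$\mathcal I$ an open interval, and let $T(s;\eps)$ be the period of the orbit of
$X_\eps$ through $\xi(s)$. Following \cite{GV}, \emph{$k$ critical periods
bifurcate from $\mathcal P$} if $\partial_sT(s;\eps)=0$ has $k$ continuous
solutions $s_i(\eps)$, distinct for $\eps\ne0$, with $s_i(0)\in\mathcal I$.
\end{defi}

For small $\eps$ the points $\xi(s_i(\eps))$ stay in a compact subset of
$\mathcal P$, so statement $(a)$ of Theorem~\ref{A} gives $k\leqslant2$.

With $z=x+iy$, a system with homogeneous cubic nonlinearities takes the form
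\begin{equation}\label{cx}
 \dot z=i\,(z+\alpha z^3+\beta z^2\bar z+\gamma z\bar z^2+\delta\bar z^3).
\end{equation}
It belongs to \eqref{rev} exactly when $\alpha,\beta,\gamma,\delta$ are real,
and then $8\alpha=B+C-A-D$ and $8\gamma=A+3B+3C+D$. We need the following part
of the center conditions, see \cite{Malkin} or \cite[\S6.4]{RS}.

\begin{theo}[Malkin]\label{malkin}
If \eqref{cx} has a center at the origin, then the numbers $\beta$,
$\alpha\gamma$ and $(3\alpha-\bar\gamma)(\alpha+3\bar\gamma)\delta$ are real.
\end{theo}

We attach to each isochrone an unfolding $X_\mu$, $\mu\in\R^3$, inside
\eqref{rev}. For $(S_1^*)$ we take $\mu=(\beta,\gamma,\delta)$ and
\begin{equation}\label{unf1}
 \dot z=iz(1+z^2)+i\,(\beta z^2\bar z+\gamma z\bar z^2+\delta\bar z^3).
\end{equation}
For the other three we take $\mu=(b,c,d)$ and
\begin{equation}\label{unf2}
 X_\mu=X_0+by^3\partial_x+(cx^3+dxy^2)\partial_y.
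\end{equation}

\begin{lem}\label{normal}
Every $X\in\mathscr C_3$ close to $X_0$ is carried to some $X_\mu$ by a linear
map. As $X\to X_0$, this map tends to the identity and $\mu\to0$.
\end{lem}

\begin{proof}
At the four isochrones $(\alpha,\gamma)$ equals $(1,0)$,
$(-\frac14,\frac14)$, $(-\frac74,\frac34)$ and $(\frac74,-\frac34)$. So $\alpha$
and $(3\alpha-\bar\gamma)(\alpha+3\bar\gamma)$ do not vanish near $X_0$. A small
rotation makes $\alpha$ real, and then Theorem~\ref{malkin} shows that $\beta$,
$\gamma$ and $\delta$ are real too. A homothety multiplies all the cubic
coefficients by an arbitrary positive number. We use it to restore the
unperturbed value of one nonzero coefficient, namely $\alpha$ for $(S_1^*)$ and
$A$ in the other cases.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}

We begin with the linearizations of the four isochrones. They are known (see
\cite{CS,MRT}), and we verify them for completeness. For $(S_2^*)$, $(S_3^*)$
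and $(\bar S_3^*)$ we put
\[
 n(x)=1-Ax^2,\qquad \phi(x)=x+Cx^3,\qquad p=D/A.
\]
These three systems read $\dot x=-yn$, $\dot y=\phi+Dxy^2$. They satisfy
$3C=A-D$ and $C(D-3A)=0$, that is,
\begin{equation}\label{iso}
 n\phi_x+Dx\phi=1.
\end{equation}

\begin{lem}\label{lin}
The following formulas define an analytic diffeomorphism $(x,y)\mapsto(u,v)$
from $\mathcal P\cup\{0\}$ onto a disc $u^2+v^2<h_0\leqslant\infty$. It commutes
with the reflection in the horizontal axis and brings $X_0$ to $\dot u=-v$,
$\dot v=u$.
\begin{enumerate}[$(a)$]
\item For $(S_1^*)$: $z=\zeta(1-\zeta^2)^{-1/2}$, where $\zeta=u+iv$ and $h_0=1$.
\item For the other three: $u=\phi\,n^{-p/2}$ and $v=y\,n^{-p/2}$. Moreover
$u_x=n^{-1-p/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
In $(a)$ the map is injective on $|\zeta|<1$, because
$1+z^2=(1-\zeta^2)^{-1}$ determines $\zeta^2$ and hence
$\zeta=z(1-\zeta^2)^{1/2}$. Furthermore
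$i\zeta\,dz/d\zeta=i\zeta(1-\zeta^2)^{-3/2}=iz(1+z^2)$, so $\dot\zeta=i\zeta$.

In $(b)$ we work where $n>0$. Since $(n^{-p/2})_x=Dx\,n^{-1-p/2}$, identity
\eqref{iso} gives $u_x=n^{-1-p/2}$, and $\dot u=-v$, $\dot v=u$ follow. The
function $u(x)$ is odd and increasing with range $(-\sqrt{h_0},\sqrt{h_0})$,
where $h_0=\infty$ for $(S_2^*)$ and $(S_3^*)$, and $h_0=4/27$ for
$(\bar S_3^*)$.

In each case the disc corresponds to a region of the $(x,y)$-plane filled by
the origin and periodic orbits around it. This region is unbounded: it is the
strip $n>0$ for $(S_2^*)$ and $(S_3^*)$, and it contains the $x$-axis for
$(S_1^*)$ and $(\bar S_3^*)$. Hence it is not the interior of a periodic orbit,
and so it is all of $\mathcal P\cup\{0\}$.
\end{proof}

From now on $u+iv=re^{i\theta}$ and $h=r^2$, and $\av{\,\cdot\,}$ denotes the
average in $\theta$ with $h$ fixed. The field $X_\mu$ becomes
\[
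 \dot r=\rho_\mu(r,\theta),\qquad\dot\theta=1+\lambda_\mu(r,\theta),
\]
where $\rho_\mu$ and $\lambda_\mu$ are linear in $\mu$ and analytic for
$0\leqslant r<\sqrt{h_0}$. We set
\[
 M_\mu(h)=\av{\lambda_\mu},\qquad h\in(0,h_0).
\]

\begin{lem}\label{var}
Let $J\subset(0,h_0)$ be a compact interval. For small $\mu$ and $h\in J$, the
orbit of $X_\mu$ through $(u,v)=(\sqrt h,0)$ lies in the period annulus of the
origin. Its period is analytic in $(h,\mu)$ and satisfies
\[
 T(h;\mu)=2\pi-2\pi M_\mu(h)+O(|\mu|^2),
\]
uniformly on $J$. The estimate can be differentiated any number of times in $h$.
\end{lem}

\begin{proof}
For small $\mu$ and $0<h\leqslant\max J$, the orbit is the graph of an analytic
function $r=R(\theta;h,\mu)$ over $|\theta|\leqslant\pi$, and $R=\sqrt h$ when
$\mu=0$. By reversibility $R$ is even in $\theta$, so all these orbits are
closed. The period
\[
 T(h;\mu)=\int_{-\pi}^{\pi}
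 \frac{d\theta}{1+\lambda_\mu\bigl(R(\theta;h,\mu),\theta\bigr)}
\]
is analytic, and the estimate is its first order Taylor expansion in $\mu$.
\end{proof}

The next lemma is a rule of signs for Abel transforms. It expresses a total
positivity property of truncated powers (compare \cite{Karlin}), and it plays
here the role that the criterion of \cite{GMV} plays in \cite{GV}. For $f$
analytic on $[0,h_0)$ and an integer $m\geqslant0$, define the analytic function
\[
 I_m[f](h)=\pi\av{f(u^2)\,v^{2m}}=\int_0^h f(s)\,(h-s)^{m-1/2}\,\frac{ds}{\sqrt s}.
\]

\begin{lem}\label{abel}
If $f\not\equiv0$ changes sign exactly $k$ times on $(0,h_0)$ and
$m\geqslant k$, then $I_m[f]$ has at most $k$ zeros on $(0,h_0)$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ the integrand has constant sign. For
$k\geqslant1$ let $s_0$ be the first sign change of $f$. Then $I_m[f]$ has no
zeros on $(0,s_0]$, for the same reason. We have
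\[
 I_m[f]'=(m-\tfrac12)\,I_{m-1}[f]\quad\text{and}\quad
 (h-s_0)\,I_{m-1}[f]-I_m[f]=I_{m-1}[(s-s_0)f],
\]
the first by Fubini's theorem and the second by definition. Hence, for $h>s_0$,
\[
 \frac{d}{dh}\,\frac{I_m[f]}{(h-s_0)^{m-1/2}}
 =(m-\tfrac12)\,\frac{I_{m-1}[(s-s_0)f]}{(h-s_0)^{m+1/2}}.
\]
Since $(s-s_0)f$ changes sign $k-1$ times, the right-hand side has at most
$k-1$ zeros. Rolle's theorem completes the induction.
\end{proof}

We come to the central step. It says that the functions $M_\mu'$ form an
extended complete Chebyshev space.

\begin{prop}\label{key}
For each of the four isochrones there are subspaces
$V_0\subset V_1\subset V_2=\R^3$, with $\dim V_k=k+1$, such that $M_\mu'$ has at
most $k$ zeros on $(0,h_0)$ for every $\mu\in V_k\setminus\{0\}$.
\end{prop}

\begin{proof}
\textbf{The case $(S_1^*)$.} Put $w=\zeta^2=he^{2i\theta}$. Then
$z=\zeta(1-w)^{-1/2}$, $1+z^2=(1-w)^{-1}$ and
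$\dot\zeta/\zeta=\dot z/\bigl(z(1+z^2)\bigr)$. As
$\dot\theta=\operatorname{Im}(\dot\zeta/\zeta)$, equation \eqref{unf1} gives
\[
 \lambda_\mu=\operatorname{Re}\left(
 \beta h\,\frac{(1-w)^{1/2}}{(1-\bar w)^{1/2}}
 +\gamma\,\bar w\,\frac{1-w}{1-\bar w}
 +\frac{\delta}{h}\,\bar w^2\,\frac{(1-w)^{3/2}}{(1-\bar w)^{3/2}}\right).
\]
Let $a_m=4^{-m}\binom{2m}{m}>0$. For $|w|<1$, with all sums over $m\geqslant0$,
the binomial series are
\begin{align*}
 (1-\bar w)^{-1/2}&=\sum a_m\bar w^m,&
 (1-w)^{1/2}&=-\sum\frac{a_m\,w^m}{2m-1},\\
 \bar w^2(1-\bar w)^{-3/2}&=2\sum m\,a_m\bar w^{m+1},&
 (1-w)^{3/2}&=1+\frac32\sum\frac{a_m\,w^{m+1}}{(2m-1)(m+1)}.
\end{align*}
(The second row comes from the first by differentiation and by integration,
respectively.) The average of $w^m\bar w^l$ is $h^{2m}$ if $l=m$ and zero
otherwise. Therefore
\[
 M_\mu(h)=-\gamma h^2+\sum\frac{a_m^2\,e_m}{2m-1}\,h^{2m+1},
 \qquad\text{where } e_m=\frac{3m}{m+1}\,\delta-\beta,
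\]
and consequently
\[
 G(h):=\left(\frac{M_\mu'(h)}{h}\right)'=\sum(2m+1)\,a_m^2\,e_m\,h^{2m-2}.
\]

If $\beta=\delta=0$ and $\gamma\neq0$, then $M_\mu'=-2\gamma h$ has no zeros. If
$\delta=0$ and $\beta\ne0$, then $G$ has no zeros, so $M_\mu'$ has at most one.
If $\delta\ne0$, the sequence $e_m$ is strictly monotone. Thus there is a
non-integer $s$ such that the numbers $(m-s)e_m$ are all $\geqslant0$ or all
$\leqslant0$ (take $s<0$ if $e_m$ does not change sign). Then
\[
 \bigl(h^{2-2s}G\bigr)'=2\sum(2m+1)\,a_m^2\,(m-s)e_m\,h^{2m-2s-1}
\]
does not vanish on $(0,1)$. So $G$ has at most one zero and $M_\mu'$ has at most
two. We take $V_0=\{\beta=\delta=0\}$ and $V_1=\{\delta=0\}$.

\medskip
\noindent\textbf{The cases $(S_2^*)$, $(S_3^*)$ and $(\bar S_3^*)$.} Now
$\theta=\arg(\phi+iy)$ and $\phi^2+y^2=hn^p$, so \eqref{unf2} gives
\[
 h\lambda_\mu=\frac{\phi\,(cx^3+dxy^2)-b\,\phi_x\,y^4}{n^p}
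 =c\,u\,x^3n^{-p/2}+d\,x\phi\,v^2-b\,g\,v^4,\qquad g:=n^p\phi_x.
\]
We regard functions of $x$ as functions of $u$, with
$\partial_u=n^{1+p/2}\partial_x$ and $u\partial_u=n\phi\,\partial_x$. Any such
function $F$ satisfies
\begin{equation}\label{rules}
 \av{uFv^m}=\frac{\av{F_u\,v^{m+2}}}{m+1}
 \quad\text{and}\quad
 2h\frac{d}{dh}\av{Fv^m}=\av{(uF_u+mF)\,v^m},
\end{equation}
because $\av{\partial_\theta(Fv^{m+1})}=0$ and
$2h\partial_h=u\partial_u+v\partial_v$.

Since $(x^3n^{-p/2})_u=3x^2+(D-3A)x^4$, the first rule with $m=0$ yields
\[
 hM_\mu=\av{fv^2}-b\av{gv^4},\qquad f:=\sigma x^2+\tau x^4,
\]
where $\sigma=3c+d$ and $\tau=(D-3A)c+Cd$. The map
$(c,d)\mapsto(\sigma,\tau)$ is invertible, its determinant $3A+3C-D$ being $2$,
$-6$ or $6$. Applying the second rule, and then the first with $m=2$, we get
\[
 2h^2M_\mu'=\Bigl(2h\frac{d}{dh}-2\Bigr)(hM_\mu)
 =\av{uf_uv^2}-b\av{(ug_u+2g)v^4}
 =\av{\bigl(\tfrac13f_{uu}-b(ug_u+2g)\bigr)v^4}.
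\]
The two terms have a common factor. Indeed, using \eqref{iso} in the second line,
\begin{align*}
 f_{uu}&=n^{p+1}\bigl(nf_{xx}-(2A+D)xf_x\bigr),\\
 ug_u+2g&=n^{p+1}\phi\phi_{xx}+2n^p\phi_x(1-Dx\phi)
 =n^{p+1}\bigl(\phi\phi_{xx}+2\phi_x^2\bigr).
\end{align*}
Substituting $f$ and $\phi$, we obtain
\begin{equation}\label{main}
 3h^2M_\mu'(h)=\av{n^{p+1}\,q_\mu(x^2)\,v^4},
\end{equation}
where
\[
 q_\mu(t)=\sigma\bigl(1-(3A+D)t\bigr)+2\tau\bigl(3t-(5A+D)t^2\bigr)
 -3b\bigl(1+9Ct+12C^2t^2\bigr).
\]
The three polynomials in parentheses are
\[
\begin{array}{llll}
 1-4t,&3t-6t^2,&1&\text{for $(S_2^*)$,}\\[2pt]
 1\mp18t,\quad&3t\mp24t^2,\quad&1\mp18t+48t^2\quad&\text{for $(S_3^*)$ and $(\bar S_3^*)$,}
\end{array}
\]
and in each case they are linearly independent. Thus $\mu\mapsto q_\mu$ is an
isomorphism onto the polynomials of degree at most two, and we take
$V_k=\{\mu:\deg q_\mu\leqslant k\}$. Since $u(x)$ is an odd diffeomorphism,
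$x^2$ is an increasing analytic function of $s=u^2\in[0,h_0)$. Hence, for
$\mu\in V_k\setminus\{0\}$, the function $n^{p+1}q_\mu(x^2)$ of $s$ changes sign
at most $k$ times. By \eqref{main} and Lemma~\ref{abel} with $m=2$, $M_\mu'$ has
at most $k$ zeros.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
$(a)$ Choose a compact interval $J\subset(0,h_0)$ whose interior contains the
values of $h$ on $K$. If $X\in\mathscr C_3$ is close to $X_0$, the linear map of
Lemma~\ref{normal} carries it to some $X_\mu$ with $\mu$ small. It preserves
periods and, by continuous dependence, sends the orbits meeting $K$ to orbits
through $(u,v)=(\sqrt h,0)$ with $h\in J$. If $X$ is not isochronous, then
$\mu\ne0$. So it is enough to show that $T'(\,\cdot\,;\mu)$ has at most two zeros
in $J$ for all small $\mu\ne0$.

Suppose that this fails along a sequence $\mu_j\to0$. We may assume that
$\mu_j/|\mu_j|$ tends to a unit vector $\nu$. By Lemma~\ref{var},
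\[
 \frac{T'(\,\cdot\,;\mu_j)}{|\mu_j|}\longrightarrow-2\pi M_\nu'
 \quad\text{in }C^2(J).
\]
Each function on the left has at least three zeros in $J$. By Rolle's theorem
so does the limit, multiplicities being counted. This contradicts
Proposition~\ref{key}.

$(b)$ Fix $k$ distinct points of $(0,h_0)$. As $\dim V_k=k+1$, there is
$\nu\in V_k\setminus\{0\}$ such that $M_\nu'$ vanishes at all of them. By
Proposition~\ref{key} these zeros are simple and there are no others. The family
$X_{\eps\nu}$ is reversible, so it lies in $\mathscr C_3$. By Lemma~\ref{var},
$T'(h;\eps\nu)/\eps$ extends analytically to $\eps=0$ with value
$-2\pi M_\nu'(h)$. The Implicit Function Theorem gives one branch of critical
periods through each of the $k$ points. No other branch exists, since its limit
at $\eps=0$ would be a further zero of $M_\nu'$.
\end{proof}

\end{document}
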